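\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, dsfont, hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dX}{\underline{X}}
\newcommand{\dL}{\underline{L}}
\newcommand{\dS}{\underline{S}}
\newcommand{\dLa}{\underline{\Lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Systemic robustness: a supersolution approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayraktar, Guo, Tang and Zhang studied a system of $N$ banks coupled through
their default times, and identified the limiting proportion of banks that never
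default. We give a short proof of their theorem. The minimal solution of the
McKean--Vlasov equation lies below every supersolution, and the lower limit of
the particle losses yields a supersolution. This observation replaces the
Skorokhod topology, tightness, the identification of limit points and the
estimates at infinite time. We also give short proofs of their results on
well-posedness, regularization and budget control, with corrections where the
statements require them. The limit is uniform over injection strategies. Hence,
under the hypothesis of the limit theorem, the budget has a negligible effect in
a positive economy, as they conjectured.
\end{abstract}

\textit{Key words:} Budget control, hitting times, McKean--Vlasov equation,
minimal solutions, supersolutions, systemic risk.

\medskip
\textit{AMS 2010 Mathematics Subject Classification:} 60H30, 60K35, 91G80.

\section{Introduction}

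A default weakens the creditors of the failed bank, and may bring some of them
down in turn. Particle systems interacting through hitting times model this kind
of contagion, see e.g.\ \cite{DIRT, HLS, NS}, and their limits are tied to the
supercooled Stefan problem \cite{DNS, CRS}. Bayraktar, Guo, Tang and Zhang
\cite{BGTZ} used such a system to study \emph{systemic robustness}, measured by
the number of banks that never default. This paper gives short, self-contained
proofs of their results.

Fix $\beta\in\R$ and a continuous non-decreasing function $G$ on $[0,1]$ with
$G(0)=0$. The initial capitals $Z^{N,1},\ldots,Z^{N,N}$ are i.i.d.\ with law
$\theta^N$ on $\R_+$, and are independent of the independent Brownian motions
$B^1,\ldots,B^N$. Let $\mathbb F$ be the filtration generated by all of
these.\footnote{In \cite{BGTZ} strategies observe only the Brownian motions. Our
results hold with either convention, since the strategies we construct do not use
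the initial capitals.}
A \emph{strategy} is an $\mathbb F$-progressive process
$\phi=(\phi^1,\ldots,\phi^N)$ with $\phi^i_t\ge0$ and $\sum_i\phi^i_t\le1$. We
write $\Phi_N$ for the set of strategies, and $A^i_t:=\int_0^t\phi^i_s\dd s$ for
the equity received by bank $i$. The capitals satisfy
\begin{equation}\label{eq:particle}
X^i_t=Z^{N,i}+\beta t+B^i_t+A^i_t-G(L_t),\qquad
L_t=\frac1N\sum_{i=1}^N\one_{\{\tau_i\le t\}},
\end{equation}
where $\tau_i:=\inf\{t\ge0: X^i_t\le0\}$. The uncontrolled system is the case
$\phi=\mathbf 0$. The number of banks alive at time $t$ is $S_t:=N(1-L_t)$, so
that $S_\infty$ banks survive forever. The associated McKean--Vlasov equation is
\begin{equation}\label{eq:limit}
X_t=Z+\beta t+B_t-G(\Lambda_t),\qquad \Lambda_t=\P(\tau\le t),
\end{equation}
where $\tau:=\inf\{t\ge0:X_t\le0\}$, and $Z$ has law $\theta$ on $\R_+$ and is
independent of the Brownian motion $B$. For $\eps>0$, its regularized version is
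\begin{equation}\label{eq:reg}
X^\eps_t=Z+\beta t+B_t-G\left(1-\E\left[\exp\left(-\frac1\eps
\int_0^t(X^\eps_s)^-\dd s\right)\right]\right).
\end{equation}

Our first goal is the limit theorem of \cite{BGTZ}: for minimal solutions and
slightly shifted initial capitals, $S_\infty/N$ converges in $L^1$ to
$\P(\tau=\infty)$. The proof in \cite{BGTZ} follows the scheme of
\cite{DIRT, CRS}. One proves that a fixed point operator is continuous, shows
that the empirical measures are tight, identifies their limit points by a
martingale argument and the Skorokhod $M_1$ topology, and finally controls the
defaults at large times. We use none of these steps. To bound the losses from
below, there is no need to show that their limit solves \eqref{eq:limit}. An
inequality suffices, and it follows from the Portmanteau theorem for open sets
(Proposition~\ref{prop:lower}). Infinite time costs nothing, since
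$L_\infty\ge L_t$.

The same inequality gives the convergence of \eqref{eq:reg}. It is also
unaffected by the injections, so it settles the positive economy in the budget
control problem. The negative and neutral economies are treated by direct
arguments.

Several ingredients come from earlier work. Minimal solutions were developed by
Cuchiero, Rigger and Svaluto-Ferro \cite{CRS}, who credit the monotone iteration
to a preprint version of \cite{DNS}. The finite iteration in Section~\ref{sec:3}
and the shift argument for the upper bound in Section~\ref{sec:41} come from
\cite{CRS, BGTZ}; we only shorten them. Tarski's theorem \cite{Tarski} was used to
construct minimal solutions by Ledger and S{\o}jmark \cite{LS}, see also
\cite{BH}. The immediate crossing of a barrier by Brownian motion is a standard
tool here since \cite{DIRT}. Regarding a particle system as a McKean--Vlasov
equation driven by an empirical measure goes back to Tanaka \cite{Tanaka}. The
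closest elementary proof of convergence that we know is that of Blore, Flynn and
Hambly \cite{BFH}, who adapt a barrier comparison of Dembo and Tsai \cite{DT}. It
gives a rate, but it concerns linear and weak feedback on a finite horizon. Our
lower bound allows any $G$ and $\theta$, as well as jumps of $\Lambda$. In the
neutral economy, the martingale bound and the idea of funding banks once they reach
level $\sqrt N$ are due to Aldous \cite{Aldous}; see \cite{TT} for the sharp
result without contagion.

\paragraph{A word on notations.}
Minimal solutions are underlined. The superscripts $\phi$ and $N$ are displayed
only when needed. Theorems carry the same numbers as their counterparts in
\cite{BGTZ}.

\medskip
Section~\ref{sec:2} sets up the fixed point problem and states the theorems.
Sections~\ref{sec:3}--\ref{sec:5} contain the proofs.

\section{Preliminaries and main results}\label{sec:2}

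\subsection{Preliminaries}

Let $\Cc$ be the space of continuous paths on $[0,\infty)$, with the metric
\[
d(y,y'):=\sum_{k\ge1}2^{-k}\Big(1\wedge\max_{t\le k}|y_t-y'_t|\Big).
\]
Let $\M$ be the set of non-decreasing right-continuous functions
$\ell:[0,\infty)\to[0,1]$, with the pointwise order $\preceq$. We set
$\ell_{0-}:=0$ and $\ell_\infty=\ell_{\infty-}:=\lim_{t\to\infty}\ell_t$. For
$\ell\in\M$ and $y\in\Cc$, put
\[
\tau^\ell(y):=\inf\{t\ge0: y_t\le G(\ell_t)\}.
\]
The path $y-G(\ell)$ is right-continuous and jumps only downwards, so
$\tau^\ell(y)\le t$ if and only if $\min_{s\le t}(y_s-G(\ell_s))\le0$. In
particular, $\tau^\ell$ is a stopping time. Define
\[
Y_t:=Z+\beta t+B_t,\qquad Y^i_t:=Z^{N,i}+\beta t+B^i_t+A^i_t .
\]
Let $\mu$ be the law of $Y$ and $\mu^N:=\frac1N\sum_i\delta_{Y^i}$. The operators
\[
\Gamma[\ell]_t:=\mu(\tau^\ell\le t),\qquad
\Gamma_N[\ell]_t:=\mu^N(\tau^\ell\le t)
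\]
map $\M$ to $\M$ and are monotone, that is, they preserve $\preceq$. We call
$\ell\in\M$ a \emph{supersolution} of an operator $H$ if $H[\ell]\preceq\ell$. The
following lemma is a case of Tarski's theorem.

\begin{lemma}\label{lem:tarski}
Every monotone map $H:\M\to\M$ has a fixed point that lies below all its
supersolutions.
\end{lemma}

\begin{proof}
The constant $1$ is a supersolution. Let $\ell^*$ be the pointwise infimum of all
supersolutions. It belongs to $\M$, because right-continuity of a non-decreasing
function reads $\ell_t=\inf_{s>t}\ell_s$, and infima commute. Every supersolution
$\ell$ satisfies $H[\ell^*]\preceq H[\ell]\preceq\ell$, so
$H[\ell^*]\preceq\ell^*$. By monotonicity, $H[\ell^*]$ is then a supersolution
too, so $\ell^*\preceq H[\ell^*]$.
\end{proof}

Apart from textbook tools, we need only the Dvoretzky--Kiefer--Wolfowitz
inequality \cite{Massart}: if $F_N$ is the empirical distribution function of $N$
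i.i.d.\ variables in $[0,\infty]$ with distribution function $F$, then
\begin{equation}\label{eq:DKW}
\P\Big(\sup_t|F_N(t)-F(t)|>\gamma\Big)\le2e^{-2N\gamma^2},\qquad\gamma>0.
\end{equation}
We also record the classical formula
\begin{equation}\label{eq:escape}
\P(z+bt+B_t>0\text{ for all }t\ge0)=1-e^{-2bz},\qquad z\ge0,\ b>0.
\end{equation}

\subsection{Main results}

A solution to \eqref{eq:limit} is a fixed point $\Lambda\in\M$ of $\Gamma$. A
solution to \eqref{eq:particle} is an adapted $\M$-valued process $L$ with
$\Gamma_N[L]=L$ almost surely. A solution is \emph{minimal} if it lies below every
other solution; there is at most one such solution.

\begin{theorem}\label{thm:exist}
The equation \eqref{eq:limit} has a minimal solution $\dLa$, and
\eqref{eq:particle} has a minimal solution $\dL^{\phi,N}$ for every
$\phi\in\Phi_N$. If $\beta>0$, then $\dLa_\infty<\Lambda_\infty$ for every solution
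$\Lambda\ne\dLa$ to \eqref{eq:limit}.
\end{theorem}

The next assumption is in force whenever $N\to\infty$.

\begin{assumption}\label{ass}
The laws $\theta^N$ converge weakly to $\theta$.
\end{assumption}

Let $w$ be a modulus of continuity of $G$: we have $w(0+)=0$, and
$|G(z)-G(z')|\le w(\gamma)$ whenever $|z-z'|\le\gamma$. The limit theorem of
\cite{BGTZ} is the case $\phi=\mathbf 0$ of the following result.

\begin{theorem}\label{thm:limit}
Let $\gamma_N>0$ satisfy $\gamma_N\to0$ and $N\gamma_N^2\to\infty$, and let
$\theta^N$ be the law of $Z+w(\gamma_N)$. Then
\[
\lim_{N\to\infty}\ \sup_{\phi\in\Phi_N}
\E\left|\frac{\dS^{\phi,N}_\infty}{N}-(1-\dLa_\infty)\right|=0 .
\]
\end{theorem}

Next comes the regularized equation. We write $\dX:=Y-G(\dLa)$ and
$\dX_{0-}:=Z$.

\begin{theorem}\label{thm:reg}
Let $G$ be Lipschitz. For each $\eps>0$, \eqref{eq:reg} has a unique solution
$X^\eps$, and its paths are continuous. Moreover,
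$\lim_{\eps\to0}X^\eps_t=\dX_{t-}$ for all $t\ge0$.
\end{theorem}

The limit is stated in \cite{BGTZ} as $\dX_t$. The two agree except at the jumps
of $G(\dLa)$, where the left limit is the correct value. For example, if
$\theta=\delta_0$ and $G(x)=x$, then $X^\eps_0=0$ while $\dX_0=-1$.

Finally, for the control problem let $G(x)=\alpha x$ with $\alpha\ge0$, and set
$V_N:=\sup_{\phi\in\Phi_N}\E[\dS^{\phi,N}_\infty]$. We shall use the condition
\begin{equation}\label{eq:C}
\theta([0,\alpha x])<x\quad\text{for some }x\in(0,1].
\end{equation}
It holds, for instance, if $0$ is not in the support of $\theta$.

\begin{theorem}\label{thm:allo}
Let $G(x)=\alpha x$.
\begin{enumerate}
\item[(i)] If $\beta<0$, then $S^{\phi,N}_\infty<1/|\beta|$ almost surely, for
every strategy and every solution to \eqref{eq:particle}. In particular,
$\sup_\phi\E[S^{\phi,N}_\infty]<-2/\beta$.
\item[(ii)] Let $\beta=0$, and assume that the means $m_N$ of $\theta^N$ are
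bounded. Then $V_N\le4\sqrt{Nm_N/\pi}$, and under \eqref{eq:C},
\[
0<\liminf_{N\to\infty}\frac{V_N}{\sqrt N}
\le\limsup_{N\to\infty}\frac{V_N}{\sqrt N}<\infty .
\]
If \eqref{eq:C} fails and the $\theta^N$ are supported in a common compact set,
then $V_N=o(\sqrt N)$.
\item[(iii)] Let $\beta>0$. If $\alpha=0$, or if $\theta^N$ is as in
Theorem~\ref{thm:limit}, then
\[
\lim_{N\to\infty}\frac{V_N}{N}
=\lim_{N\to\infty}\frac{\E[\dS^{\mathbf 0,N}_\infty]}{N}=1-\dLa_\infty .
\]
For $\alpha=0$, this limit is positive if and only if $\theta\ne\delta_0$.
\end{enumerate}
\end{theorem}

Part (ii) is stated in \cite{BGTZ} for all compactly supported $\theta$, and is
proved there for $\theta^N=\delta_1$. Its last assertion shows that \eqref{eq:C}
cannot be omitted: the uniform law on $[0,\alpha]$ is a counterexample. The means
are bounded if $\theta$ has compact support and $\theta^N$ is $\theta$ or its shift
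from Theorem~\ref{thm:limit}. Some such bound is needed, since for
$\theta^N=(1-N^{-1/4})\delta_1+N^{-1/4}\delta_N$ the strategy $\phi^i\equiv1/N$
saves at least order $N^{3/4}$ banks by \eqref{eq:escape}. The positivity in (iii)
likewise requires the exclusion of $\delta_0$.

The case $\alpha>0$ of (iii) confirms the conjecture of \cite{BGTZ} for the
initial laws of Theorem~\ref{thm:limit}. We do not address the removal of the
shift, for which see \cite{CRS, Baker}.

\section{Proof of Theorem \ref{thm:exist}}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(i) Lemma~\ref{lem:tarski} applied to $\Gamma$ gives $\dLa$, and shows that it lies
below every supersolution of $\Gamma$.

\medskip\noindent
(ii) For the particle system we also need adaptedness. Set $\ell^{(0)}:=0$ and
$\ell^{(k+1)}:=\Gamma_N[\ell^{(k)}]$. By induction, these processes are adapted,
increase with $k$, and lie below every supersolution of $\Gamma_N$. Their values
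are multiples of $1/N$. We claim that
\[
\ell^{(k+1)}_t>\ell^{(k)}_t\quad\Longrightarrow\quad\ell^{(k+1)}_t\ge(k+1)/N .
\]
This is clear for $k=0$. For $k\ge1$, the premise forces
$\ell^{(k)}_s>\ell^{(k-1)}_s$ for some $s\le t$, because $\Gamma_N[\ell]_t$ depends
on $\ell$ only through its values on $[0,t]$. By induction,
$\ell^{(k+1)}_t>\ell^{(k)}_t\ge\ell^{(k)}_s\ge k/N$, which proves the claim. Taking
$k=N$ gives $\ell^{(N+1)}=\ell^{(N)}$. Thus $\dL:=\ell^{(N)}$ is a solution, and it
lies pathwise below every supersolution of $\Gamma_N$.

\medskip\noindent
(iii) Let $\beta>0$, and let $\Lambda$ be a solution with $\Lambda_t>\dLa_t$ for
some $t$. The corresponding default times satisfy $\tau\le\underline\tau$, and
$\P(\tau\le t<\underline\tau)=\Lambda_t-\dLa_t>0$. On this event, condition on the
past up to $t$ and put $z:=\dX_t>0$. By right-continuity, there is $h>0$ with
$G(\dLa_{t+h})-G(\dLa_t)<z/2$. With positive probability, $Y_{t+\cdot}-Y_t$ stays
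above $-z/2$ on $[0,h]$, exceeds $G(1)+1$ at time $h$, and stays above $G(1)$ from
then on, by \eqref{eq:escape}. In that case $\underline\tau=\infty$. Hence
$\Lambda_\infty-\dLa_\infty=\P(\tau<\infty=\underline\tau)>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:limit} and \ref{thm:reg}}\label{sec:4}

Both proofs rest on one lemma. For a non-decreasing function
$g:[0,\infty)\to[0,1]$, not necessarily right-continuous, define
\[
U_t(g):=\{y\in\Cc:\ y_s<G(g_s)\text{ for some }s\in[0,t)\}.
\]
This set is open. Since $G$ is continuous and non-decreasing,
\begin{equation}\label{eq:increase}
g^n\uparrow g\ \text{ pointwise}\quad\Longrightarrow\quad
U_t(g^n)\uparrow U_t(g).
\end{equation}

\begin{lemma}\label{lem:key}
If $\mu(U_t(g))\le g_t$ for all $t\ge0$, then $\dLa_{t-}\le g_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Define $\ell\in\M$ by $\ell_t:=g_{t+}$, put $\sigma:=\tau^\ell(Y)$, and fix $u>t$.
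Brownian motion with drift goes below its starting point at once. So by the strong
Markov property, almost surely on $\{\sigma\le t\}$ there is $s\in(\sigma,u)$ with
\[
Y_s<Y_\sigma\le G(\ell_\sigma)\le G(g_s).
\]
Hence $\Gamma[\ell]_t\le\mu(U_u(g))\le g_u$. Letting $u\downarrow t$ shows that
$\ell$ is a supersolution of $\Gamma$. Therefore $\dLa_s\le\ell_s\le g_t$ for all
$s<t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:41}

The lower bound on the losses does not use the shift.

\begin{proposition}\label{prop:lower}
Under Assumption~\ref{ass}, for every $t\in[0,\infty]$,
\[
\lim_{N\to\infty}\ \sup_{\phi\in\Phi_N}
\E\big[(\dLa_{t-}-\dL^{\phi,N}_t)^+\big]=0 .
\]
\end{proposition}

\begin{proof}
Choose any strategy for each $N$, realize all the systems on one probability
space, and call their minimal solutions $\dL^N$. By dominated convergence, it is
enough to prove that $\liminf_N\dL^N_t\ge\dLa_{t-}$ almost surely.

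First, $\mu^N\to\mu$ weakly, almost surely. This can be tested on countably many
bounded $1$-Lipschitz functions $f$ on $\Cc$. As $\sum_iA^i_k\le k$, deleting the
injections changes $\int f\dd\mu^N$ by at most $\frac1N\sum_k k2^{-k}=2/N$. What
remains is an average of $N$ bounded i.i.d.\ variables whose mean tends to
$\int f\dd\mu$. It converges almost surely, by Hoeffding's inequality and the
Borel--Cantelli lemma.

Fix an outcome for which $\mu^N\to\mu$. For finite $t$, put
\[
g^n_t:=\inf_{N\ge n}\dL^N_t,\qquad g_t:=\liminf_{N\to\infty}\dL^N_t ,
\]
so that $g^n\uparrow g$. If $N\ge n$, then every bank with $Y^i\in U_t(g^n)$ has
defaulted by time $t$, that is,
\[
\dL^N_t\ge\mu^N\big(U_t(g^n)\big).
\]
The set $U_t(g^n)$ is open, so the Portmanteau theorem gives
$g_t\ge\mu(U_t(g^n))$. By \eqref{eq:increase}, $g_t\ge\mu(U_t(g))$, and
Lemma~\ref{lem:key} yields $g_t\ge\dLa_{t-}$. The case $t=\infty$ follows because
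$\dL^N_\infty\ge\dL^N_t$ for all finite $t$.
\end{proof}

It remains to exhibit a supersolution for the particle system.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The paths $\tilde Y^i_t:=Z^{N,i}-w(\gamma_N)+\beta t+B^i_t$ are i.i.d.\ with law
$\mu$. So the times $\tau^{\dLa}(\tilde Y^i)$ are i.i.d.\ with distribution
function $\dLa$. Let $F_N$ be their empirical distribution function, and set
$\ell:=(\dLa+\gamma_N)\wedge1$. For every strategy,
\[
Y^i-G(\ell)\ \ge\ \tilde Y^i+w(\gamma_N)-G(\ell)\ \ge\ \tilde Y^i-G(\dLa),
\]
and thus $\Gamma_N[\ell]\preceq F_N$. By \eqref{eq:DKW}, $F_N\preceq\ell$ with
probability at least $1-2e^{-2N\gamma_N^2}$. On that event $\ell$ is a
supersolution of $\Gamma_N$, so $\dL^{\phi,N}\preceq\ell$. Consequently,
\[
\sup_{\phi\in\Phi_N}\E\big[(\dL^{\phi,N}_\infty-\dLa_\infty)^+\big]
\le\gamma_N+2e^{-2N\gamma_N^2}\longrightarrow0 .
\]
Since $\dS^{\phi,N}_\infty/N=1-\dL^{\phi,N}_\infty$, Proposition~\ref{prop:lower}
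with $t=\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The solutions to \eqref{eq:reg} are the processes $Y-G(\ell)$, where $\ell$ is a
fixed point of the monotone operator
\[
\Gamma^\eps[\ell]_t:=1-\E\left[\exp\left(-\frac1\eps
\int_0^t\big(Y_s-G(\ell_s)\big)^-\dd s\right)\right].
\]
Its values are continuous elements of $\M$ that vanish at $0$.
Lemma~\ref{lem:tarski} gives a fixed point $\Lambda^\eps$. If $K$ is a Lipschitz
constant of $G$, then
$|\Gamma^\eps[\ell]_t-\Gamma^\eps[\ell']_t|
\le\frac K\eps\int_0^t|\ell_s-\ell'_s|\dd s$,
so the fixed point is unique by Gronwall's lemma.

For $\eps'<\eps$ we have
$\Gamma^\eps[\ell]\preceq\Gamma^{\eps'}[\ell]\preceq\Gamma[\ell]$, since the
integral vanishes on $\{\tau^\ell(Y)>t\}$. Thus $\Lambda^{\eps'}$ and $\dLa$ are
supersolutions of $\Gamma^\eps$, and lie above $\Lambda^\eps$. As
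$\eps\downarrow0$, $\Lambda^\eps$ therefore increases to a function $g$. Moreover
$g_t\le\dLa_{t-}$, because $\Lambda^\eps_t=\Lambda^\eps_{t-}\le\dLa_{t-}$.

If $Y\in U_t(g)$, then by \eqref{eq:increase} some $X^{\eps_0}$ is negative at a
time $s<t$. Hence
\[
\int_0^t(X^\eps_s)^-\dd s\ \ge\ \int_0^t(X^{\eps_0}_s)^-\dd s>0
\qquad\text{for all }\eps\le\eps_0,
\]
and the exponential in \eqref{eq:reg} tends to $0$. Fatou's lemma gives
$g_t\ge\mu(U_t(g))$. By Lemma~\ref{lem:key}, $g_t=\dLa_{t-}$, and so
$X^\eps_t\to\dX_{t-}$.
\end{proof}

\section{Proof of Theorem \ref{thm:allo}}\label{sec:5}

\subsection{Case of $\beta<0$}

\begin{proof}[Proof of Theorem \ref{thm:allo} {\rm(i)}]
Suppose that the set $I$ of banks surviving forever has $k\ge1$ elements. Summing
$X^i_t>0$ over $i\in I$ gives
\[
\sum_{i\in I}(Z^{N,i}+B^i_t)+(1+k\beta)t>0\qquad\text{for all }t\ge0 .
\]
Almost surely, $\sum_{i\in J}B^i$ is unbounded below for every non-empty
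$J\subset\{1,\ldots,N\}$. Hence $1+k\beta>0$, that is, $k<1/|\beta|$.
\end{proof}

\subsection{Case of $\beta=0$}

The first lemma is Aldous's martingale bound, started at an arbitrary time.

\begin{lemma}\label{lem:upper}
Let $K_t:=\E\sum_iY^i_t\one_{\{\tau_i>t\}}$. For every strategy and every $t\ge0$,
we have $\E[\dS_\infty]\le4\sqrt{K_t/\pi}$.
\end{lemma}

\begin{proof}
For $r>0$ and $z\ge0$, the function $u(r,z):=\P(|B_r|\le z)$ satisfies
\[
u(r,0)=0,\qquad\partial_ru=\tfrac12\partial_{zz}u,\qquad
0\le\partial_zu\le\sqrt{2/(\pi r)}.
\]
Fix $h>0$. On $\{\tau_i>t\}$ we have $Y^i_t>0$; let $\sigma_i\ge\tau_i$ be the first
zero of $Y^i$ after $t$. On this event, apply It\^o's formula to $u(t+h-s,Y^i_s)$
between $s=t$ and $s=v\wedge\sigma_i$, where $t<v<t+h$. The stochastic integral has
mean zero. The terminal value is non-negative, and on $\{\tau_i=\infty\}$ it tends
to $1$ as $v\uparrow t+h$. By Fatou's lemma,
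\[
\P(\tau_i=\infty)\le\sqrt{\frac2\pi}\ \E\left[
\frac{Y^i_t\one_{\{\tau_i>t\}}}{\sqrt h}
+\int_t^{t+h}\frac{\phi^i_s\dd s}{\sqrt{t+h-s}}\right].
\]
Summing over $i$ gives $\E[\dS_\infty]\le\sqrt{2/\pi}\,(K_t/\sqrt h+2\sqrt h)$. Now
take the infimum over $h$.
\end{proof}

The second lemma serves only to show that \eqref{eq:C} is necessary. It is an
instance of the jump bound \cite[Proposition 1.2]{HLS}, which we prove directly.

\begin{lemma}\label{lem:collapse}
If \eqref{eq:C} fails, then $\dLa_0=1$.
\end{lemma}

\begin{proof}
By hypothesis, $\P(Z\le\alpha v)\ge v\wedge1$ for all $v\ge0$. If $\alpha=0$, then
$Z=0$ and the claim is clear. Otherwise fix $t>0$, and put $\xi:=-B_t/\alpha$ and
$\psi(a):=\E[(\xi-a)^+]$. Default occurs by time $t$ if $Z\le\alpha\dLa_0$ or
$Z\le\alpha(\dLa_t+\xi)$. As $\xi$ is symmetric and independent of $Z$,
\[
\dLa_t\ge\E\big[\big((\dLa_t+\xi)\vee\dLa_0\big)\wedge1\big]
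=\dLa_t+\psi(\dLa_t-\dLa_0)-\psi(1-\dLa_t).
\]
Since $\psi$ is strictly decreasing, $\dLa_t-\dLa_0\ge1-\dLa_t$. Let
$t\downarrow0$.
\end{proof}

We can now prove part (ii).

\begin{proof}[Proof of Theorem \ref{thm:allo} {\rm(ii)}]
The upper bound is Lemma~\ref{lem:upper} with $t=0$, since $K_0\le Nm_N$.

For the lower bound, take $x$ as in \eqref{eq:C}. Choose $\delta>0$ and $q$, and
then a small $T>0$, such that
\[
\theta([0,\alpha x+\delta])<q<x,\qquad
q+\P\Big(\min_{t\le T}B_t\le-\delta\Big)<x .
\]
By the Portmanteau theorem, $\theta^N([0,\alpha x+\delta])\le q$ for large $N$. Call
bank $i$ \emph{sound} if $Z^{N,i}>\alpha x+\delta$ and $B^i>-\delta$ on $[0,T]$. Let
$\Omega_N$ be the event that at most $xN$ banks are not sound. Chebyshev's
inequality gives $\P(\Omega_N)\to1$. A sound bank has $Y^i>\alpha x$ on $[0,T]$. So
on $\Omega_N$, for every strategy, $x\one_{[0,T)}+\one_{[T,\infty)}$ is a
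supersolution of $\Gamma_N$, and $\dL\le x$ on $[0,T)$. Since the total loss never
exceeds $\alpha$, we obtain:
\begin{equation}\label{eq:survive}
\text{on $\Omega_N$, a sound bank with $B^i+A^i>\alpha$ on $[T,\infty)$ never
defaults.}
\end{equation}

Put $n:=\lfloor\sqrt N\rfloor$. Let $\rho_i$ be the first time $t\ge T$ such that
\[
B^i>-\delta\text{ on }[0,T],\qquad B^i>\alpha\text{ on }[T,t],\qquad
B^i_t\ge\alpha+n,
\]
with $\rho_i=\infty$ if there is none. The gambler's ruin formula gives
$\P(\rho_i<\infty)\ge p/n$, where
$p:=\P(\min_{t\le T}B_t>-\delta,\ B_T\ge\alpha+1)>0$. Form $n$ disjoint groups of
$n$ banks. In each group, select the bank with the smallest finite $\rho_i$,
breaking ties by index, and set $\phi^i_t=1/n$ for $t\ge\rho_i$. Nothing else is
injected. This defines a strategy that depends only on the Brownian motions.

A given group has a selected bank with probability at least
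$1-(1-p/n)^n\ge1-e^{-p}$. Given this, $B^i+A^i$ stays above $\alpha$ after $\rho_i$
with probability at least $1-e^{-2}$, by the strong Markov property and
\eqref{eq:escape}. Given all the Brownian motions, the selected bank is sound with
probability at least $1-q$. Summing over the groups and using \eqref{eq:survive},
we get
\[
V_N\ge n\big[(1-e^{-p})(1-e^{-2})(1-q)-\P(\Omega_N^c)\big].
\]
Hence $\liminf_NV_N/\sqrt N>0$.

Finally, suppose that \eqref{eq:C} fails and the supports lie in a common compact
set. Lemma~\ref{lem:collapse} and Proposition~\ref{prop:lower} give
$\sup_\phi\E[\dS_1]=o(N)$. The moments $\E[(Y^i_1)^2]$ are bounded uniformly in
$i$, $N$ and $\phi$. By the Cauchy--Schwarz inequality,
$K_1\le C(N\,\E[\dS_1])^{1/2}=o(N)$ uniformly in $\phi$. Lemma~\ref{lem:upper} with
$t=1$ then gives $V_N=o(\sqrt N)$.
\end{proof}

\subsection{Case of $\beta>0$}

\begin{proof}[Proof of Theorem \ref{thm:allo} {\rm(iii)}]
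For shifted initial laws, the claim is contained in Theorem~\ref{thm:limit}. Let
$\alpha=0$. By \eqref{eq:escape} and Assumption~\ref{ass},
\[
\frac{V_N}N\ge\frac{\E[\dS^{\mathbf 0,N}_\infty]}N
=\int(1-e^{-2\beta z})\,\theta^N(\mathrm dz)
\longrightarrow\int(1-e^{-2\beta z})\,\theta(\mathrm dz)=1-\dLa_\infty .
\]
This limit is positive exactly when $\theta\ne\delta_0$.
Proposition~\ref{prop:lower} gives the matching bound
$\limsup_NV_N/N\le1-\dLa_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous. ``Up the River'' game story. Unpublished notes, 2002.
\url{https://www.stat.berkeley.edu/~aldous/Research/OP/river.html}.

\bibitem{Baker} G.~Baker. Sensitivity to initial data for physical and minimal
solutions of the supercooled Stefan problem. arXiv:2308.01935, 2023.

\bibitem{BGTZ} E.~Bayraktar, G.~Guo, W.~Tang, and Y.~P. Zhang. Systemic robustness:
a mean-field particle system approach. arXiv:2212.08518, version of December 2022.

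\bibitem{BFH} T.~Blore, D.~G.~M. Flynn, and B.~Hambly. Particle systems and the
supercooled Stefan problem: long time behaviour and fluctuations.
arXiv:2611.17200, 2026.

\bibitem{BH} T.~Blore and B.~Hambly. A transform approach to the supercooled Stefan
problem. arXiv:2609.24297, 2026.

\bibitem{CRS} C.~Cuchiero, S.~Rigger, and S.~Svaluto-Ferro. Propagation of
minimality in the supercooled Stefan problem. \emph{Ann. Appl. Probab.}, 33, 2023.
arXiv:2010.03580.

\bibitem{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler, and E.~Tanr\'e. Particle
systems with a singular mean-field self-excitation. Application to neuronal
networks. \emph{Stochastic Process. Appl.}, 125:2451--2492, 2015.

\bibitem{DNS} F.~Delarue, S.~Nadtochiy, and M.~Shkolnikov. Global solutions to the
supercooled Stefan problem with blow-ups: regularity and uniqueness.
arXiv:1902.05174, 2019.

\bibitem{DT} A.~Dembo and L.-C. Tsai. Criticality of a randomly-driven front.
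\emph{Arch. Ration. Mech. Anal.}, 233:643--699, 2019.

\bibitem{HLS} B.~Hambly, S.~Ledger, and A.~S{\o}jmark. A McKean--Vlasov equation
with positive feedback and blow-ups. \emph{Ann. Appl. Probab.}, 29:2338--2373, 2019.

\bibitem{LS} S.~Ledger and A.~S{\o}jmark. The supercooled Stefan problem with
transport noise: weak solutions and blow-up. arXiv:2409.20421, 2024.

\bibitem{Massart} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz
inequality. \emph{Ann. Probab.}, 18:1269--1283, 1990.

\bibitem{NS} S.~Nadtochiy and M.~Shkolnikov. Particle systems with singular
interaction through hitting times: application in systemic risk modeling.
\emph{Ann. Appl. Probab.}, 29:89--129, 2019.

\bibitem{Tanaka} H.~Tanaka. Limit theorems for certain diffusion processes with
interaction. In \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, pages 469--488.
North-Holland, 1984.

\bibitem{TT} W.~Tang and L.-C. Tsai. Optimal surviving strategy for drifted Brownian
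motions with absorption. \emph{Ann. Probab.}, 46:1597--1650, 2018.

\bibitem{Tarski} A.~Tarski. A lattice-theoretical fixpoint theorem and its
applications. \emph{Pacific J. Math.}, 5:285--309, 1955.

\end{thebibliography}

\end{document}
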